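# Non-integrability and equilibration of many-body fast neutrino flavor oscillations: a proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flavor evolution of a dense neutrino gas is often modeled by an all-to-all Heisenberg Hamiltonian with couplings proportional to $1-\mathbf v_i\cdot\mathbf v_j$. The evidence that this Hamiltonian is non-integrable and equilibrates flavor has so far been numerical. We prove both properties for almost every choice of the $N$ velocities. Every conserved charge built from terms acting on at most $N/40$ neutrinos is a polynomial in the Hamiltonian and the total flavor spin. The energy levels obey no rational relations other than relations among traces over whole spin sectors, so that all gaps are nondegenerate. It follows that temporal fluctuations are exponentially small in $N$ for flavor-mixed product states. For every nearly balanced pure flavor assignment, each neutrino is close to flavor equipartition and to maximal entanglement at most times when $N$ is large.

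## I. Introduction

The flavor content of the neutrinos in a supernova or a neutron star merger affects both the transport of energy and the composition of the ejected matter. Where the neutrino density is highest, flavor is exchanged mainly by coherent $\nu$–$\nu$ forward scattering. With two flavors, this process defines a quantum spin model in which all pairs interact [1].

Symmetric versions of the model are of Gaudin type [2] and have an extensive number of two-body conserved charges [3,4]. Martin, Neill, Roggero, Duan and Carlson [5] argued that these charges disappear for generic velocities. By simulating up to 16 neutrinos, they found level repulsion, dephasing in the energy basis, nearly maximal one-body entanglement, and nearly equal late-time flavor content for all neutrinos.

Later work has treated the large-$N$ thermodynamics [6], estimated equilibration times with randomized circuits on about a hundred qubits [7], and added non-forward scattering in numerical or semiclassical calculations [8]. To our knowledge, neither non-integrability nor dephasing has been proved for the generic Hamiltonian.

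Existing theorems do not settle these questions. Proofs of the absence of charges, beginning with that of Shiraishi [9,10], treat operators of short range on a lattice and work at the boundary of their support. An all-to-all model has no such geometry, and one must exclude all few-body operators. General equilibration theorems [11] assume nondegenerate gaps, which must be established separately for each model.

In this work we supply both missing steps for arbitrarily large $N$. Section II classifies the few-body charges and constrains the rational relations among the levels. Section III derives the consequences for flavor. The longer proofs are in the Appendices.

## II. Conserved Charges and Spectrum

We consider the two-flavor Hamiltonian of Ref. [5],

$$
H=\sum_{i<j}g_{ij}\,\vec\sigma_i\cdot\vec\sigma_j,\qquad g_{ij}=\frac{\mu}{2N}(1-\mathbf v_i\cdot\mathbf v_j), \tag{1}
$$

with unit velocities $\mathbf v_i$ and $\mu>0$. It commutes with $\vec J=\frac12\sum_i\vec\sigma_i$. "Almost every" refers to the uniform measure on $(S^2)^N$. Our statements therefore hold with probability one for any velocity distribution with a density, including the forward-peaked distribution of Ref. [5].

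Only $2N$ angles determine all the $g_{ij}$, so the couplings cannot be varied independently. We instead continue the velocities to complex values. The vectors

$$
\mathbf v=\frac{\big(1-\xi\zeta,\ \mathrm i(1+\xi\zeta),\ \xi+\zeta\big)}{\xi-\zeta}
$$

satisfy $\mathbf v\cdot\mathbf v=1$ and

$$
1-\mathbf v_i\cdot\mathbf v_j=\frac{2(\xi_i-\xi_j)(\zeta_i-\zeta_j)}{(\xi_i-\zeta_i)(\xi_j-\zeta_j)}.
$$

Setting $\xi_i=\zeta_i+\epsilon/\lambda_i$, rescaling, and taking $\epsilon\to0$ gives the couplings

$$
g_{ij}=\lambda_i\lambda_j(\zeta_i-\zeta_j)^2. \tag{2}
$$

Suppose a homogeneous polynomial in the $g_{ij}$ vanishes on a set of real velocities of positive measure. By analyticity it vanishes for all real and complex unit velocities, and hence on the family (2). This gives the following principle.

**Transfer principle.** *A homogeneous polynomial in the couplings that is nonzero at one point of the form (2) is nonzero for almost every choice of velocities.*

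Applied to minors, the principle shows that the kernel of a matrix linear in the $g_{ij}$ is almost always no larger in dimension than at any chosen point (2).

### A. Few-body charges

An operator is $k$-body if it is a sum of terms that each act on at most $k$ neutrinos. Its coefficients may depend on the velocities in any way, and no symmetry is assumed.

**Result 1.** *Let $k\ge1$ and $N\ge40k$. For almost every choice of velocities, every $k$-body operator commuting with $H$ is a linear combination of the operators*

$$
H^nJ_1^aJ_2^bJ_3^c,\qquad 2n+a+b+c\le k. \tag{3}
$$

The range $k\propto N$ is optimal up to the constant, since for $k=N$ every spectral projector qualifies. An exceptional set is also unavoidable, since the swap of two neutrinos with equal velocities is conserved.

The proof is in Appendix A. It keeps the terms of highest weight in the commutator and expands them in flavor-off-diagonal operators. It then tests the diagonal part on resonant flavor exchanges, in the spirit of the collision-invariant arguments of Zakharov and Schulman for classical waves [12].

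### B. Relations among the levels

The Hilbert space contains

$$
d_j=\frac{2j+1}{N/2+j+1}\binom N{N/2-j}
$$

multiplets of total spin $j$. We list one energy $E_\alpha$ for each multiplet, and call the $d_j$ levels of spin $j$ a sector. The sum of the levels in a sector is a rational multiple of $\sum_{i<l}g_{il}$, so these sums are rationally dependent. There are no other rational relations.

**Result 2.** *For almost every choice of velocities, any integers $n_\alpha$ with $\sum_\alpha n_\alpha E_\alpha=0$ are constant on each sector.*

The proof is in Appendix B. For $N\ge5$, every sector except $j=N/2$ has at least four levels. Result 2 then shows that the $E_\alpha$ are distinct and that

$$
E_\alpha-E_\beta=E_\gamma-E_\delta\ne0\quad\Longrightarrow\quad(\alpha,\beta)=(\gamma,\delta). \tag{4}
$$

More is true. Omit one level from each sector. By the Kronecker–Weyl theorem, the phases $e^{-\mathrm iE_\alpha t}$ of all the remaining levels are independent and uniformly distributed under the long-time average. This establishes the random energy phases assumed in Ref. [5].

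## III. Dephasing and Flavor Equilibration

We now take $N\ge5$ and velocities for which Result 2 holds. An overline denotes the infinite-time average.

### A. Temporal fluctuations

We follow the standard dephasing argument [11]. Let $\Pi_\alpha$ project onto a multiplet, let $\rho$ be the initial state, and let $O$ be any observable. By Eq. (4), the variance in time of $\langle O\rangle$ is

$$
\Delta_O^2=\sum_{\alpha\ne\beta}\big|\mathrm{Tr}(\Pi_\alpha\rho\,\Pi_\beta O)\big|^2. \tag{5}
$$

Each $\Pi_\alpha$ has rank at most $N+1$. Applying the Cauchy–Schwarz inequality to each term gives

$$
\Delta_O^2\le(N+1)\,\|O\|^2\,\mathrm{Tr}\rho^2. \tag{6}
$$

Suppose each neutrino independently has electron flavor with a probability in $[p,1-p]$, where $p>0$. The probability may depend on the direction. Then $\mathrm{Tr}\rho^2\le[1-2p(1-p)]^N$, and the fluctuations of every expectation value are exponentially small in $N$.

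### B. Equipartition and entanglement

Next consider a pure flavor product state with $J_3=m$, with any correlation between flavor and direction. The projector onto total spin $j$ commutes with permutations, so its weight in this state is $P_j=d_j\big/\binom N{N/2-|m|}$ for $j\ge|m|$. Consecutive binomials satisfy

$$
\binom N{N/2-l}\Big/\binom N{N/2-l+1}=1-\frac{2l-1}{N/2+l}\le e^{-(2l-1)/N}.
$$

Using $j\le|m|+\sqrt{j^2-m^2}$ in the last step, we obtain

$$
P_j\le\frac{4j+2}N\,e^{-(j^2-m^2)/N}\le\frac{4|m|}N+\frac3{\sqrt N}. \tag{7}
$$

Each multiplet contributes at most one state $|\alpha,m\rangle$, with some weight $p_\alpha$. Equation (5) becomes

$$
\Delta_O^2=\sum_{\alpha\ne\beta}p_\alpha p_\beta|O_{\alpha\beta}|^2\le\|O\|^2\max_jP_j .
$$

Because the levels are distinct, the time average of $\langle\sigma_{3,i}\rangle$ involves only diagonal matrix elements. By the Wigner–Eckart theorem these vanish for $m=0$, and otherwise have modulus at most $|m|/j$. For $m\neq0$, Eq. (7) gives

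$$
\sum_j\frac{P_j}j\le\frac8N\sum_{n\ge0}e^{-n^2/N}\le\frac{11}{\sqrt N}.
$$

Finally, the one-body density matrices are diagonal at fixed $J_3$. The entropy in bits therefore obeys $S_i\ge1-\langle\sigma_{3,i}\rangle^2$. Together these estimates prove the following.

**Result 3.** *For $N\ge5$ and almost every choice of velocities, every flavor product state with $J_3=m$ and every neutrino $i$ satisfy*

$$
\big|\overline{\langle\sigma_{3,i}\rangle}\big|\le\frac{11|m|}{\sqrt N},\qquad
1-\overline{S_i}\le\overline{\langle\sigma_{3,i}\rangle^2}\le\frac{121m^2+4|m|}N+\frac3{\sqrt N}. \tag{8}
$$

For large $N$ and $|m|\ll\sqrt N$, each neutrino is thus near equipartition and maximal entanglement for all but a small fraction of times. For $m=0$ the time-averaged equipartition is exact. The split configurations of Ref. [5], before the small rotations applied there, have $|m|\le1$.

## IV. Conclusion

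For almost all velocities, the two-flavor forward-scattering Hamiltonian has no hidden charge with terms involving up to $N/40$ neutrinos. Its levels are rationally independent apart from sector traces, and nearly balanced flavor states equilibrate to equipartition at large $N$. Results 1 and 2 also hold for almost all unrestricted couplings $g_{ij}$, since that family contains the points (2).

We have not proved random-matrix level statistics or eigenstate thermalization. We have also not determined the equilibration time, or the equilibrium flavor when $|m|$ is of order $\sqrt N$ or larger. The results concern the model (1), whose applicability to astrophysical neutrinos is a separate question [13].

## Appendix A: Absence of Few-Body Charges

### 1. Terms of highest weight

Let $\mathcal A$ be the commutative algebra with generators $x_i,y_i,z_i$, in which any product of two generators on the same site is zero. The generators stand for $\sigma_{1,i}+\mathrm i\sigma_{2,i}$, $(\sigma_{1,i}-\mathrm i\sigma_{2,i})/2$ and $\sigma_{3,i}$.

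The *symbol* of a $d$-body operator is the sum of its Pauli strings on exactly $d$ sites, viewed as an element of degree $d$ in $\mathcal A$. Symbols multiply when operators do.

The commutator of $\vec\sigma_i\cdot\vec\sigma_j$ with a string lengthens the string only if exactly one of $i,j$ lies in its support. So the symbol $Q$ of a conserved charge satisfies $\delta Q=0$, where $\delta=\delta_0+\delta_2$ is the derivation

$$
\begin{aligned}
\delta_0x_i&=\sum_jg_{ij}(z_jx_i-z_ix_j),\qquad \delta_0y_i=-\sum_jg_{ij}(z_jy_i-z_iy_j),\\
\delta_2z_i&=\sum_jg_{ij}(x_jy_i-x_iy_j).
\end{aligned}\tag{A1}
$$

Here $g_{ii}=0$ and $\delta_0z_i=\delta_2x_i=\delta_2y_i=0$. The subscript is the change in the number of factors $x,y$, which we call the transverse degree.

Let $\mathcal Z$ be the subalgebra generated by the $z_i$, and put

$$
X=\sum x_i,\qquad Y=\sum y_i,\qquad W=\sum z_i,\qquad h=\sum_{i<j}g_{ij}z_iz_j .
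$$

The symbol of $H$ is $\mathsf H=h+\sum_{i\ne j}g_{ij}x_iy_j$.

We will show that, through degree $k$, the kernel of $\delta$ consists of polynomials in $\mathsf H,X,Y,W$. Result 1 then follows by induction: subtracting a combination of the operators (3) from a $d$-body charge leaves a $(d-1)$-body charge.

We use a standard consequence of angular momentum theory [14].

**Lemma 1.** *Partition the sites into groups of size at least $2D$. For each group take a form $\ell_\kappa=\sum c_iz_i$, summed over that group, with all $c_i\neq0$. Through degree $D$, both $\mathcal Z$ and $\mathcal A$ are free graded modules over $\mathbb C[\ell_1,\ell_2,\dots]$, with a basis containing $1$.*

*Proof.* After rescaling the $z_i$, multiplication by $\ell_\kappa$ is the spin raising operator on a group of $n$ qubits. Each lowest-weight vector, of degree $e\le n/2$, generates a ladder reaching degree $n-e\ge D$. Taking products over groups proves the claim for $\mathcal Z$. For $\mathcal A$, fix the $r$ transverse factors and apply this to the remaining sites, through degree $D-r$. ∎

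Within these degrees we may therefore treat the $\ell_\kappa$ as ordinary polynomial variables, component by component in the free basis. In particular, nonzero polynomials in them can be cancelled.

As a first application, take two groups of size at least $20k$, with $\zeta=0$ and $\zeta=1$ and all $\lambda_i=1$ in Eq. (2). Then $h=\ell_1\ell_2$ and $W=\ell_1+\ell_2$. Lemma 1 and the transfer principle give, for almost all velocities,

$$
h^n\notin W\mathcal Z\qquad(2n\le k). \tag{A2}
$$

### 2. The kernel of $\delta_0$

**Lemma 2.** *For almost all velocities, the kernel of $\delta_0$ through degree $k$ is $\mathcal Z[X,Y]$.*

*Proof.* The kernel always contains $\mathcal Z[X,Y]$, so it suffices to prove equality at one point (2).

Set aside $2k+3$ pairs of sites, called probes. Divide the set $U$ of remaining sites into three groups $U_\kappa$ of size at least $2k+2$. Give each group and each pair its own value of $\zeta$. Take $\lambda_m=2^m$ for $m\in U$ and $\lambda_i=2^i\Lambda$ on the probes, with $\Lambda$ large. Define

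$$
K_\kappa^{(n)}=\sum_{m\in U_\kappa}\lambda_m^nz_m,\qquad D_\kappa^{(n)}=\sum_{m\in U_\kappa}\lambda_m^nz_m\frac\partial{\partial x_m},
$$

$$
K(\zeta)=\sum_\kappa(\zeta-\zeta_\kappa)^2K_\kappa^{(1)},\qquad D(\zeta)=\sum_\kappa(\zeta-\zeta_\kappa)^2D_\kappa^{(1)} .
$$

Lemma 1 applies on $U$ to the three forms $K_\kappa^{(1)}$ through degree $k+1$. Write $\delta_U$ for $\delta_0$ of the system $U$ alone.

*Step 1: remove the $z$ factors on probes.* Let $\delta'$ be the part of $\delta_0$ that creates no $z$ on a probe. In a homogeneous element of $\ker\delta_0$, consider the terms with the fewest probe $z$ factors. The coefficient of each such product of $z$'s is annihilated by $\delta'$ for the system with those probes deleted.

It suffices to show that each coefficient lies in $\mathcal Z_U[X,Y]$, since we can then subtract these terms and repeat. So let $Q$ be homogeneous of degree at most $k$, contain no probe $z$, and satisfy $\delta'Q=0$. At least $k+3$ pairs remain intact. Let $Q_\varnothing$ be the part of $Q$ with no probe factor, and let $Q_i$ be the coefficient of the single probe factor $x_i$.

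*Step 2: $Q_\varnothing$ determines $Q$.* Suppose $Q_\varnothing=0$ and $Q\ne0$. The coefficient of a shortest probe monomial in $Q$ is annihilated by $\Lambda\ell+\delta_U$. Here $\ell=\sum\pm2^iK(\zeta_i)$ is summed over the probes in that monomial.

The form $\ell$ is nonzero. Otherwise the quadratic $\sum\pm2^i(\zeta_i-\zeta)^2$ would have the three roots $\zeta_\kappa$, although its leading coefficient is nonzero. Thus multiplication by $\ell$ is injective, and so is $\Lambda\ell+\delta_U$ for large $\Lambda$. This is a contradiction.

*Step 3: take the limit.* Suppose solutions $Q\notin\mathcal Z_U[X,Y]$ exist for arbitrarily large $\Lambda$. Along a subsequence, the degree and the deleted probes are fixed. Subtract an element of $\mathcal Z_U[X,Y]$ so that $Q_\varnothing$ lies in a fixed complement of $\mathcal Z_U[X_U,Y_U]$, where $X_U,Y_U$ are the sums over $U$.

By Step 2, $Q_\varnothing\ne0$. After normalizing and passing to a subsequence, it tends to some $Q_*\ne0$ in that complement. The equation $\delta'Q=0$ gives

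$$
\delta_UQ_\varnothing=0,\qquad \big[K(\zeta_i)+\lambda_i^{-1}\delta_U\big]Q_i=D(\zeta_i)Q_\varnothing . \tag{A3}
$$

Since multiplication by $K(\zeta_i)$ is injective, $Q_i$ converges, and $K(\zeta_i)$ divides $D(\zeta_i)Q_*$.

Take one free-basis component of the vector $R_\kappa=D_\kappa^{(1)}Q_*$. It is a homogeneous polynomial vector $\mathbf R$ of degree at most $k$ in $\mathbf K=(K_\kappa^{(1)})$. The equations $K(\zeta_i)=0$ define at least $k+3$ projective lines, no three concurrent by the Vandermonde determinant. Where two of them meet, $\mathbf R\times\mathbf K=0$.

This cross product has degree at most $k+1$ and vanishes at $k+2$ points of each line. It therefore vanishes on every line, and hence identically. Consequently there is a single $Q'$ with

$$
D_\kappa^{(1)}Q_*=K_\kappa^{(1)}Q'\qquad(\kappa=1,2,3), \tag{A4}
$$

and $Q_i\to Q'$.

For the two probes $i,i'$ of a pair, subtracting the equations (A3) shows that $K(\zeta_i)$ divides $\delta_U(2^{-i}Q_i-2^{-i'}Q_{i'})$. In the limit it divides $\delta_UQ'$. There are more than $k$ such distinct linear factors, so $\delta_UQ'=0$.

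*Step 4: separate the sites.* Evaluation on the generators gives

$$
[D_\kappa^{(n)},\delta_U]=K(\zeta_\kappa)\,D_\kappa^{(n+1)}-K_\kappa^{(n+1)}D(\zeta_\kappa).
$$

If $D_\kappa^{(n)}Q_*=K_\kappa^{(n)}Q'$, the left side annihilates $Q_*$. Using Eq. (A4) and cancelling $K(\zeta_\kappa)$ gives the same relation for $n+1$. It therefore holds for all $n\ge1$. The $\lambda_m$ are distinct and nonzero, so

$$
z_m\Big(\frac{\partial Q_*}{\partial x_m}-Q'\Big)=0\qquad(m\in U).
$$

Thus a coefficient of $Q_*$ is unchanged when an $x$ is moved to an empty site. The same argument applies to $y$. Hence $Q_*\in\mathcal Z_U[X_U,Y_U]$, a contradiction. ∎

### 3. The diagonal part

**Lemma 3.** *For almost all velocities the following holds. If $q\in\mathcal Z$ and $Q_2=\sum_{i\ne j}q_{ij}x_iy_j$, with $q_{ij}\in\mathcal Z$, are homogeneous of degree $d\le k$ and $\delta_2q+\delta_0Q_2=0$, then $q$ is a polynomial in $W$ and $h$.*

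*Proof.* Put $f_i=\partial q/\partial z_i$ and $\omega_i=\sum_mg_{im}z_m$. Quantities carrying site labels are taken modulo the $z$'s of those sites. The equation reads

$$
(\omega_i-\omega_j)q_{ij}=\sum_{m\ne i,j}z_m(g_{im}q_{mj}-g_{jm}q_{im})+g_{ij}(f_i-f_j). \tag{A5}
$$

Transposing $q_{ij}$ gives another solution, so we may take it symmetric.

The known symmetric solutions are the truncations of $W^{d-2n}\mathsf H^n$ and the pairs $(q,Q_2)=(0,\gamma XY)$ with $\gamma\in\mathcal Z$. The diagonal parts of the former are independent by Eq. (A2). By the transfer principle, it suffices to show that these solutions span the solution space at one point (2).

Take two groups $A,B$ of size at least $20k$, with $\zeta=0$ and $\zeta=1$ and with distinct nonzero weights $\lambda$. Label each site by its weight, $a\in A$ or $b\in B$. Then $g_{ab}=ab$, and couplings within a group vanish. With $\alpha=\sum az_a$ and $\beta=\sum bz_b$, we have $\omega_a=a\beta$, $\omega_b=b\alpha$ and $h=\alpha\beta$. Define

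$$
u_a=\frac1a\sum_{a'\neq a}a'z_{a'}q_{aa'}-f_a,\qquad w_b=\frac1b\sum_{b'\neq b}b'z_{b'}q_{bb'}-f_b .
$$

For a pair $(a,b)$, Eq. (A5) becomes

$$
(a\beta-b\alpha)\,q_{ab}=ab\,(w_b-u_a). \tag{A6}
$$

Call a function of a weight *regular* if it is a Laurent polynomial with exponents in $[-k,k]$. A function is regular as soon as its restriction to every $2k+2$ points is regular.

Lemma 1 applies to $\alpha,\beta$ through degree $8k$, even after $2k+2$ sites are deleted from each group. Negative powers of $\alpha,\beta$ below are shorthand. Multiplying by $(\alpha\beta)^{k+1}$ clears them and gives identities of degree at most $4k+2$, where cancellation is allowed.

*Step 1: $u$ and $w$ are regular.* Choose any $2k+2$ sites in each group and set their $z$'s to zero. For the chosen $a,b$, take one free-basis component of Eq. (A6). In it, $u_a$ and $w_b$ are homogeneous polynomials in $(\alpha,\beta)$ of a common degree $e<k$.

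Evaluating at $(\alpha,\beta)=(a,b)$ gives $u_a(a,b)=w_b(a,b)$. The left side is a polynomial in $b$, and the right side is a polynomial in $a$. On the chosen grid both therefore equal one polynomial $\Phi(a,b)$ of degree at most $e$ in each variable. By homogeneity, $u_a$ and $w_b$ are the values of

$$
(\alpha\beta/\omega)^e\,\Phi(\omega/\beta,\omega/\alpha)
$$

at $\omega=\omega_a$ and $\omega=\omega_b$.

The choice of sites was arbitrary. Hence the coefficient in $u_a$ of any fixed $z$ monomial is regular in $a$ on the sites outside that monomial, and likewise for $w_b$. Write $u_a=\sum u^{(n)}a^n$ and $w_b=\sum w^{(n)}b^n$, with coefficients in $\mathcal Z$.

The relations $u^{(n)}\beta^{-n}=w^{(n)}\alpha^{-n}$ hold after every such deletion, so they hold in $\mathcal Z$. There is thus one Laurent polynomial $c(\omega)=\sum_{|n|\le k}c_n\omega^n$ with $u_a=c(\omega_a)$ and $w_b=c(\omega_b)$.

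*Step 2: solve for $f_i$.* Denote divided differences by square brackets. Equation (A6), and then Eq. (A5) for a pair $(a,a')$, give

$$
q_{ab}=-ab\,c[\omega_a,\omega_b],\qquad q_{aa'}=aa'\sum_bb^2z_b\,c[\omega_a,\omega_{a'},\omega_b], \tag{A7}
$$

and similarly for $q_{bb'}$. The definitions of $u$ and $w$ now give $f_i=F(\omega_i)$, with the same function for both groups:

$$
F(\omega)=-c(\omega)+\sum_{a,b}a^2b^2z_az_b\,c[\omega,\omega_a,\omega_b]. \tag{A8}
$$

Regularity of $f_a$ and $f_b$ follows by testing on any $2k+2$ deleted sites and cancelling the powers of $\alpha\beta$. Therefore

$$
f_a=\sum_nf^A_na^n,\qquad f_b=\sum_nf_n^Bb^n,\qquad \alpha^nf_n^A=\beta^nf_n^B. \tag{A9}
$$

*Step 3: $q$ is a polynomial in moments.* By Eq. (A9), the coefficient of $z_{i_1}\cdots z_{i_d}$ in $q$ is regular in each weight separately, on tuples of distinct sites with a fixed assignment of slots to groups.

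Such a function is jointly regular when each group has at least $4k+2+d$ sites. To see this, interpolate in the last variable on $2k+1$ fixed nodes, using induction on $d$ for the value at each node. The interpolant agrees with the function whenever the other variables avoid the nodes. Separate regularity then extends the agreement one variable at a time.

After symmetrization, this says that $q$ is a polynomial in the moments

$$
A_n=\sum_aa^nz_a,\qquad B_n=\sum_bb^nz_b,\qquad|n|\le k .
$$

The moments satisfy no polynomial relation of degree at most $2k$. Such a relation would give a nonzero jointly regular function vanishing on all tuples of distinct sites, which is impossible because each variable has more than $2k$ available values.

By the chain rule, Eq. (A9) is therefore the system $V_nq=0$ in independent variables, where

$$
V_n=A_1^n\frac\partial{\partial A_n}-B_1^n\frac\partial{\partial B_n}.
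$$

For $n\neq0,1$,

$$
[V_1,V_n]=n\Big(A_1^n\frac\partial{\partial A_n}+B_1^n\frac\partial{\partial B_n}\Big),
$$

so $q$ does not depend on $A_n$ or $B_n$. The remaining equations $V_0q=V_1q=0$ make $q$ a polynomial in $A_0+B_0=W$ and $A_1B_1=h$.

*Step 4: solutions with $q=0$.* In this case $F=0$. The highest power in Eq. (A8) shows that $c$ has no term with $n\ge0$. For negative powers use

$$
(\omega^{-n})[\omega,\omega_a,\omega_b]=\sum_{\substack{l+r+s=n+2\\ l,r,s\ge1}}\omega^{-l}\omega_a^{-r}\omega_b^{-s}.
$$

The term $c_{-1}\omega^{-1}$ contributes nothing to $F$. For $n\ge2$, the lowest power contributed by $c_{-n}\omega^{-n}$ is $c_{-n}W\omega^{1-n}/(\alpha\beta)$. Since $W$ can be cancelled, these terms vanish in turn, starting with the largest $n$.

Only $c_{-1}=\beta u^{(-1)}=\alpha w^{(-1)}$ remains. By Lemma 1 it equals $\gamma\alpha\beta$ for some $\gamma\in\mathcal Z$. Equation (A7) gives $q_{ij}=\gamma$ for all pairs, so $Q_2=\gamma XY$. ∎

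### 4. Completion of the proof

The kernel of $\delta$ is invariant under flavor rotations. It therefore suffices to treat a highest-weight element $Q\ne0$ of spin $s$ and degree $d\le k$. Up to normalization, the raising operator is the derivation $z_i\mapsto x_i$, $y_i\mapsto-z_i$. The lowering operator is $x_i\mapsto-z_i$, $z_i\mapsto y_i$.

The part of $Q$ of lowest transverse degree lies in $\ker\delta_0$. By Lemma 2 it is $X^{s+c}Y^cq$ with $q\in\mathcal Z$. The highest-weight condition gives $cWX^{s+c}Y^{c-1}q=0$, and cancelling $W$ forces $c=0$. Every nonzero highest-weight solution of spin $s$ thus begins with a nonzero term $X^sq$.

Lowering $s$ times gives a weight-zero solution whose diagonal part is a nonzero multiple of $W^sq$. By Lemma 3,

$$
W^sq=\sum_n\gamma_nW^{d-2n}h^n,\qquad\gamma_n\in\mathbb C.
$$

If the largest $n$ present had $d-2n<s$, cancelling $W^{d-2n}$ would contradict Eq. (A2). Hence $q=\sum_n\gamma_nW^{d-s-2n}h^n$.

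A rotation by $\pi$ about a transverse axis multiplies the weight-zero vector by $(-1)^s$ and its diagonal part by $(-1)^d$. So $d-s$ is even. Now

$$
Q-X^s\sum_n\gamma_n\,(W^2+2XY)^{(d-s)/2-n}\,\mathsf H^n
$$

is a highest-weight solution of spin $s$ with no term of transverse degree $s$. It must vanish, which proves Result 1. ∎

## Appendix B: Rational Independence of the Levels

Fix integers $n_\alpha$ that are not constant on some sector. The product of $\sum n_\alpha E_\alpha$ over all relabelings within sectors is a homogeneous polynomial in the couplings. There are countably many choices of $n$, so it suffices to show that each such polynomial is nonzero somewhere on the family (2). That family contains the central-spin Hamiltonians $\sum_{i<N}\lambda_i\,\vec\sigma_i\cdot\vec\sigma_N$, obtained with $\zeta_N=\lambda_N=1$ and all other $\zeta_i=0$.

We use the monodromy of Gaudin eigenvectors. The degeneration below is described in Ref. [15], and closely related transitivity results appear in Ref. [16]. We prove directly what is needed.

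The operators

$$
G_i=\sum_{l\ne i}\frac{u_i}{u_i-u_l}\,\vec\sigma_i\cdot\vec\sigma_l
$$

commute [2], and $G_N$ is a central-spin Hamiltonian. Restrict them to highest-weight vectors. They are rational functions of the ratios $\epsilon_i=u_i/u_{i+1}$, with no pole at $\epsilon=0$.

At $\epsilon=0$, the sum $G_1+\dots+G_i$ has eigenvalue $2j_i(j_i+1)-3i/2$, where $j_i$ is the total spin of the first $i$ sites. The joint spectrum is therefore simple, and is labeled by paths $(j_1,\dots,j_N)$ with $j_1=\frac12$ and $j_{i+1}=j_i\pm\frac12\ge0$. Continuation around loops of complex $\epsilon$ on which the joint spectrum stays simple permutes these paths.

**Generators.** Let only $\epsilon_i$ be nonzero, with $2\le i<N$, and put $\theta=2\epsilon_i/(1-\epsilon_i)$. Then $G_i$ and $G_{i+1}$ change by $\mp\frac\theta2\vec\sigma_i\cdot\vec\sigma_{i+1}$, and the other $G_l$ are unchanged. All $j_l$ with $l\ne i$ are still determined by the joint eigenvalues.

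The only mixing is between $j_i=j\pm\frac12$ when $j_{i-1}=j_{i+1}=j>0$. Set $r=2j+1$. The standard recoupling formula for the swap of sites $i$ and $i+1$ gives, up to a constant,

$$
G_i=\begin{pmatrix}r&0\\0&-r\end{pmatrix}-\frac\theta r\begin{pmatrix}-1&\sqrt{r^2-1}\\\sqrt{r^2-1}&1\end{pmatrix},
$$

with eigenvalues $\pm\sqrt{r^2+2\theta+\theta^2}$. The branch points are simple and differ for different $j$. A loop around one of them produces a permutation $\tau_{i,j}$. It exchanges $j_i=j\pm\frac12$ on all paths with $j_{i-1}=j_{i+1}=j$ and fixes the other paths.

**Irreducibility.** Let $\Gamma_N$ be the group generated by the $\tau_{i,j}$. Let $\mathcal V_{N,j}$ be the space of functions with zero sum on the paths ending at $j$. We claim that the nonzero $\mathcal V_{N,j}$ are irreducible, nontrivial and pairwise inequivalent representations of $\Gamma_N$.

We use induction from $N=2$, where they all vanish. For the extreme values, $\mathcal V_{N,N/2}=0$ and $\mathcal V_{N,0}\cong\mathcal V_{N-1,1/2}$. For $0<j<N/2$, restriction to $\Gamma_{N-1}$ gives

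$$
\mathcal V_{N,j}=\mathcal V_{N-1,j+1/2}\oplus\mathcal V_{N-1,j-1/2}\oplus\mathbb C\phi ,
$$

where $\phi$ is the zero-sum function that depends only on $j_{N-1}$. The nonzero summands are irreducible and inequivalent. An invariant subspace and its orthogonal complement are therefore sums of them. Consider the one containing $\phi$.

It also contains $\tau_{N-1,j}\phi-\phi$, which is nonzero exactly on the paths with $j_{N-2}=j$. This function has a component in $\mathcal V_{N-1,j\pm1/2}$ unless every path through $j_{N-1}=j\pm\frac12$ has $j_{N-2}=j$. That happens in two cases:

- If $j+\frac12=(N-1)/2$, the summand in question is zero.
- If $j-\frac12=0$, the summand $\mathcal V_{N-1,0}$ is moved by $\tau_{N-1,1/2}$ onto paths with $j_{N-1}=1$. It cannot by itself be a nonzero invariant complement.

So $\mathcal V_{N,j}$ is irreducible. For $0<j<N/2$, the generator $\tau_{N-1,j}$ acts nontrivially on $\mathcal V_{N,j}$ and trivially on all other sectors. This completes the induction.

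**End of the proof.** Suppose our polynomial vanished on all central-spin Hamiltonians. Near $\epsilon=0$, one of its analytic factors would then vanish identically. This gives a linear relation among the eigenvalues of $G_N$ whose coefficients have a nonzero component in some $\mathcal V_{N,j}$.

The space of all such relations is invariant under analytic continuation, and hence under $\Gamma_N$. By the claim it contains all of $\mathcal V_{N,j}$. All levels of $G_N$ in that sector would then coincide identically.

For real parameters $G_N$ is Hermitian, so it would be a scalar on the sector. Up to scale, its couplings fill an open set, so every swap $(i\,N)$ would be a scalar there. But these swaps generate the symmetric group, which acts irreducibly on the $d_j>1$ highest-weight vectors. This contradiction proves Result 2. ∎
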